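\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\IDB}{I\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
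\renewcommand{\thesection}{\Alph{section}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Q-factoriality and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Popa showed that the $\Q$-factoriality defect of a projective $n$-fold with rational singularities equals $h^{2n-2}-h^2$. Assuming only that $R^1\mu_*\OO_{\wt X}=0$ for a resolution, we prove that this formula holds if and only if closed algebraic $2$-forms satisfy the Poincar\'e lemma, and we bound its error by local period ranks. This determines the isolated singularities for which the formula always holds. For Cohen-Macaulay log canonical varieties that are rational in codimension two, the only obstruction turns out to be the product of a smooth germ and a cone over a K3 surface. The formula also holds for threefolds with general ordinary points of any multiplicity.
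\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the range of validity of the formula
\begin{equation}\label{eqn:main}\tag{$*$}
\sigma(X)=h^{2n-2}(X)-h^2(X).
\end{equation}
Here $X$ is a normal complex projective variety of dimension $n\ge 2$, the $h^i(X)$ are its Betti numbers, and
$$\sigma(X):=\dim_\Q \mathrm{Div}_\Q(X)/\mathrm{CDiv}_\Q(X)$$
is Kawamata's \emph{$\Q$-factoriality defect} \cite{Kaw88}, the rank of the group of Weil divisors modulo Cartier divisors. We give a local condition that is necessary and sufficient for \eqref{eqn:main}, and we verify it for large classes of non-rational singularities.

\smallskip
\noindent
{\bf A local criterion.}
Namikawa and Steenbrink \cite[Theorem 3.2]{NS95} proved \eqref{eqn:main} for threefolds with isolated rational singularities and $H^2(X,\OO_X)=0$. Park and Popa \cite[Theorem A]{PP25} proved it for all projective varieties with rational singularities. The strongest result known to us is due to Jung and Saito \cite[Theorem 1]{JS26}. For a resolution $\mu\colon\wt X\to X$, they show that the difference
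$$\tau(X):=h^{2n-2}(X)-h^2(X)-\sigma(X)$$
is nonnegative if $R^1\mu_*\OO_{\wt X}=0$, and is zero if in addition $R^2\mu_*\OO_{\wt X}=0$. They also restate the vanishing of $\tau(X)$ as the injectivity of a differential in the global Leray spectral sequence. They note that it fails for cones over smooth surfaces of degree at least $4$ in $\PP^3$, while it holds for certain rational homology manifolds with $R^2\mu_*\OO_{\wt X}\neq0$; see Remarks 1.3, 2.5 and 2.10 in \emph{loc.\ cit.}

Our criterion uses the following invariant of the local ring $\OO_{X,x}$. Let $B$ be the intersection of $X$ with a small ball centered at $x$, and set $L_x:=B\cap X_\reg$. Let $\mathcal Z^2_x$ be the space of closed algebraic $2$-forms that are regular on the smooth locus of some Zariski neighborhood of $x$. The \emph{local period rank} is
$$\tau(X;x):=\dim_\Q\,\mathrm{Im}\Big(H_2(L_x,\Q)\to \mathrm{Hom}_\CC(\mathcal Z^2_x,\CC),\quad c\mapsto \int_c\ \Big).$$

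\begin{intro-theorem}\label{thm:A}
Let $X$ be a normal projective variety of dimension $n$ with $R^1\mu_*\OO_{\wt X}=0$. Let $\Sigma\subset X$ be any finite set that meets every associated subvariety of $R^2\mu_*\OO_{\wt X}$. Then
$$\max_{x\in X}\tau(X;x)\ \le\ h^{2n-2}(X)-h^2(X)-\sigma(X)\ \le\ \sum_{x\in\Sigma}\tau(X;x).$$
Moreover, the following are equivalent:

\noindent
(i) $\sigma(X)=h^{2n-2}(X)-h^2(X)$.

\noindent
(ii) $\tau(X;x)=0$ for all $x\in\Sigma$.

\noindent
(iii) The Poincar\'e lemma holds for closed algebraic $2$-forms: for all $x\in X$, each $\alpha\in\mathcal Z^2_x$ is the differential of a holomorphic $1$-form on $L_x$, once the ball is small enough.
\end{intro-theorem}

The cases of \eqref{eqn:main} proved in \cite[Theorem A]{PP25} and \cite[Theorem 1]{JS26} are those where one can take $\Sigma=\varnothing$. Note that a single point on each associated subvariety is enough, and that this point need not be general. The Poincar\'e lemma for reflexive forms has been studied for its own sake in \cite{CF02}, \cite{GKP14} and \cite{Jor14}; the first of these papers proves it in degree two for isolated rational singularities.

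\smallskip
\noindent
{\bf The optimal class of isolated singularities.}
Let $(V,x)$ be an isolated normal singularity. By Artin's theorems it is algebraic, and any two algebraizations have a common \'etale neighborhood \cite[Theorem 3.8, Corollary 2.6]{Art69}. Therefore the maximum $\tau^\et(V;x)$ of the numbers $\tau(V';x')$, taken over all \'etale neighborhoods $(V',x')\to(V,x)$, depends only on the analytic germ. By a \emph{model} of $(V,x)$ we mean a normal projective variety whose singular points are all analytically isomorphic to $(V,x)$. In this setting the hypothesis on $R^1\mu_*\OO_{\wt X}$ is necessary as well.

\begin{intro-theorem}\label{thm:B}
For an isolated normal singularity $(V,x)$ of dimension $n\ge2$, the following are equivalent:

\noindent
(i) Formula \eqref{eqn:main} holds for every model of $(V,x)$.

\noindent
(ii) Formula \eqref{eqn:main} holds for every model with one singular point.

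\noindent
(iii) $(R^1\mu_*\OO_{\wt V})_x=0$ and $\tau^\et(V;x)=0$.
\end{intro-theorem}

\noindent
{\bf Log canonical singularities.}
For these we can make the criterion explicit. Let $S$ be a projective surface with Du Val singularities whose minimal resolution is a K3 surface, and let $\rho(S)$ be the Picard number of that resolution. Given an ample integral Weil divisor $D$ on $S$, we call
$$C(S,D):=\Spec\bigoplus_{k\ge0}H^0\big(S,\OO_S(kD)\big)$$
a \emph{K3 cone}. We say that $x\in X$ is a \emph{K3 cone point}, with surface $S_x=S$, if $(X,x)$ is analytically isomorphic to the germ of $C(S,D)\times\CC^{n-3}$ at the origin.

\begin{intro-theorem}\label{thm:C}
Let $(X,\Delta)$ be a projective log canonical pair of dimension $n\ge3$. Assume that $X$ is Cohen-Macaulay, or merely $S_4$, and has rational singularities in codimension $2$.

\noindent
(i) If $X$ has no K3 cone point, then $\sigma(X)=h^{2n-2}(X)-h^2(X)$. In general there is a finite, possibly empty, set $I$ of K3 cone points such that
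$$\sigma(X)=h^{2n-2}(X)-h^2(X)-\sum_{x\in I}\big(22-\rho(S_x)\big).$$

\noindent
(ii) Every K3 cone $C(S,D)$ is an exception in every dimension $n\ge3$: there is an $X$ as above, all of whose non-rational points are of type $C(S,D)\times\CC^{n-3}$, with $\tau(X)=22-\rho(S)>0$.
\end{intro-theorem}

Part (i) rests on a rigidity property: a $2$-form that is nonzero on the fiber over a general point of a codimension $3$ subvariety forces the singularity to be exactly a cone, and to be constant along the subvariety. Neither of the two assumptions on $X$ can be dropped; see Remark \ref{rmk:sharp}.

\begin{intro-corollary}\label{cor:D}
An isolated log canonical threefold singularity satisfies the conditions of Theorem \ref{thm:B} if and only if it is Cohen-Macaulay and is not a K3 cone.
\end{intro-corollary}

\noindent
{\bf Ordinary multiple points.}
Cones remain atypical far outside the log canonical range.

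\begin{intro-theorem}\label{thm:E}
Let $(V,0)\subset(\CC^4,0)$ be defined by $f=f_d+f_{d+1}+\cdots$, where $f_k$ is homogeneous of degree $k$, and $f_d$ defines a smooth surface of degree $d\ge4$ with Jacobian ring $R$. Then $(V,0)$ satisfies the conditions of Theorem \ref{thm:B} in both of the following cases:

\noindent
(i) Multiplication by $f_{d+1}$ is injective on $R_{d-4}$. This holds on a dense Zariski open set of pairs $(f_d,f_{d+1})$.

\noindent
(ii) $f_d$ is arbitrary, and $f_{d+1}$ lies outside a countable union of proper linear subspaces depending on $f_d$.
\end{intro-theorem}

For example, the projective cone over the Fermat quartic surface has $\sigma=19$ and $h^4-h^2=21$. In contrast, \eqref{eqn:main} holds for every projective threefold with any number of points of type
$$x_1^4+x_2^4+x_3^4+x_4^4+x_1^2x_2^2x_3=0.$$
The two singularities have the same link and the same exceptional divisor, and both have $R^2\mu_*\OO_{\wt V}\neq0$. Thus none of these data decides whether \eqref{eqn:main} holds.

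\smallskip
\noindent
{\bf Further applications.}
Two consequences of \eqref{eqn:main} carry over to the new range.

\begin{intro-corollary}\label{cor:F}
Consider the projective varieties as in Theorem \ref{thm:C} that have no K3 cone point, together with the projective threefolds whose singularities are as in Theorem \ref{thm:E}.

\noindent
(i) In a flat projective family of such varieties, $\sigma$ is a constructible function.

\noindent
(ii) If such a variety $X$ is a local complete intersection and is smooth in codimension $2$, then it is factorial if and only if $h^{2n-2}(X)=h^2(X)$.
\end{intro-corollary}

Condition (iii) of Theorem \ref{thm:B} involves all \'etale neighborhoods, and we do not have a procedure that decides it for an arbitrary singularity. In particular, we do not list the exceptions among the log canonical singularities that fail to be $S_4$.

\section{\texorpdfstring{$\Q$}{Q}-factoriality and periods of 2-forms}

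\subsection{Background}
We work over $\CC$. Throughout, $X$ is a normal variety of dimension $n\ge2$, and $\mu\colon\wt X\to X$ is a projective resolution. We set $F_x:=\mu^{-1}(x)_{\rm red}$, and denote by $\wt F_x$ the disjoint union of projective resolutions of the components of $F_x$. A form is said to \emph{vanish on $F_x$} if its pullback to $\wt F_x$ is zero. The associated subvarieties of a coherent sheaf are the closures of its associated points. Boundaries of pairs are effective $\Q$-divisors.

We use the following results. Parts (i)--(iii) are Theorems A and B and Section 3 in \cite{PP25}. Part (iv) is a lemma of Koll\'ar, proved in Section 6 of \emph{loc.\ cit.} Part (v) is \cite[(2.2)]{JS26}.

\begin{thm}\label{thm:known}
(i) If $X$ is projective and $h^1(X)=h^{2n-1}(X)$, then
$$\sigma(X)=\dim_\Q\big(\IH^2(X,\Q)\cap\IH^{1,1}(X)\big)-\dim_\Q\ker\big(H^2(X,\Q)\to H^2(X,\OO_X)\big).$$

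\noindent
(ii) If $(R^1\mu_*\OO_{\wt X})_x\neq0$, then the class group of $\OO^{\rm an}_{X,x}$ has infinite rank.

\noindent
(iii) If $X$ is projective, then $h^{2n-1}(X)=h^1(\wt X)$, and the Hodge structure $\IH^2(X,\Q)$ is the quotient of $H^2(\wt X,\Q)$ by the span of the exceptional divisors.

\noindent
(iv) $R^1\mu_*\OO_{\wt X}=0$ if and only if $X$ is $S_3$ and has rational singularities in codimension $2$.

\noindent
(v) If $X$ is projective and $R^1\mu_*\OO_{\wt X}=0$, then $h^{2n-2}(X)=\dim_\Q\IH^2(X,\Q)$.
\end{thm}

We also need a standard depth estimate for the intersection Du Bois complexes
$$\IDB^p_X:=\gr^F_{-p}\DR(\IC^H_X)[p-n];$$
see \cite{KS21} and \cite{Par23} for their properties. One has $\IDB^0_X\simeq R\mu_*\OO_{\wt X}$. The Grothendieck dual of $\IDB^p_X$ is $\IDB_X^{n-p}[n]$, which has no cohomology in degrees $>p-n$. By local duality, if $Z$ is a closed subset, or a scheme-theoretic point, of codimension at least $c$, then
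\begin{equation}\label{eqn:depth}
\HH^i_Z\big(\IDB^p_X\big)=0\quad\text{for } i+p<c.
\end{equation}

\subsection{Extension of closed 2-forms}
The forms in $\mathcal Z^2_x$ are only given on the smooth locus, so we begin by showing that they have no poles on $\wt X$. For isolated singularities this goes back to van Straten and Steenbrink \cite{SvS85}. The use of the Decomposition Theorem follows \cite{KS21}.

\begin{prop}\label{prop:extension}
If $X$ has rational singularities in codimension $2$, then every closed algebraic $2$-form on $X_\reg$ extends to a regular form on $\wt X$.
\end{prop}

\begin{proof}
We may assume that $X$ is affine, and embed it in a smooth variety. The non-rational locus $Z\subset X$ has codimension at least $3$. Holomorphic forms on the smooth locus of a space with rational singularities extend to any resolution \cite[Corollary 1.8]{KS21}. Hence our form is regular on $\mu^{-1}(X\sm Z)$.

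Consider the complex of Zariski sheaves $R\mu_*\Omega^\bullet_{\wt X}$, filtered by $F^p=R\mu_*\Omega^{\ge p}_{\wt X}$. Saito's Decomposition Theorem, and the compatibility of the filtered de Rham functor with proper direct images \cite{Sai88,Sai90}, give a filtered splitting
$$R\mu_*\Omega^\bullet_{\wt X}\simeq K\oplus K',\qquad K=\DR(\IC^H_X)[-n],\qquad \gr_F^pK=\IDB^p_X[-p],$$
where $K'$ is filtered acyclic on a dense open set. The complex $R\mu_*\Omega^{\ge2}_{\wt X}$ has no cohomology below degree $2$. In degree $2$ its cohomology is the direct image of the sheaf of closed $2$-forms, which has no nonzero sections with nowhere dense support. Thus $K'$ does not contribute to it, and for every open $U\subset X$ the group $\HH^2(U,F^2K)$ is the space of closed $2$-forms on $\mu^{-1}(U)$.

It is therefore enough to show that $\HH^3_Z(F^2K)=0$. We have an exact sequence
$$\HH^2_Z(K/F^2K)\to\HH^3_Z(F^2K)\to\HH^3_Z(K).$$
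The left term vanishes, since $\HH^2_Z(\IDB^0_X)=\HH^1_Z(\IDB^1_X)=0$ by \eqref{eqn:depth}. By the comparison theorem for regular holonomic $\mathcal D$-modules, the right term is $\HH^{3-n}(Z,i^!\IC_X)\otimes\CC$, where $i\colon Z\hookrightarrow X$. Now $i^!\IC_X$ lies in perverse degrees $\ge1$, hence in ordinary degrees $\ge1-\dim Z\ge4-n$. So the right term vanishes too.
\end{proof}

\subsection{Local periods}
Fix $x\in X$, and set $\wt B:=\mu^{-1}(B)$ and $\wt L_x:=\mu^{-1}(L_x)$. For small balls we have $H^2(\wt B,\Q)=H^2(F_x,\Q)$, and the homology of $L_x$ and of $\wt L_x$ does not depend on the radius. Since $\wt L_x\to L_x$ is a proper modification of manifolds, it is surjective on homology, so periods may be computed on $\wt L_x$.

A class in $H^2(\wt B,\CC)$ that vanishes on $\wt L_x$ is a linear combination of the classes of the divisorial components of $\wt B\sm\wt L_x$. Consequently:
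\begin{equation}\label{eqn:11}
\text{a class on $\wt B$ that vanishes on $\wt L_x$ pulls back to a class of type $(1,1)$ on $\wt F_x$.}
\end{equation}

\begin{lem}\label{lem:fiber}
For a closed holomorphic $2$-form $\alpha$ on $\wt B$, the following are equivalent:

\noindent
(i) The periods of $\alpha$ on $L_x$ are zero.

\noindent
(ii) $\alpha$ vanishes on $F_x$.

\noindent
(iii) The class of $\alpha$ in $H^2(F_x,\CC)$ is zero.

\noindent
If $R^1\mu_*\OO_{\wt X}=0$, they hold if and only if $\alpha=d\beta$ for a holomorphic $1$-form $\beta$ on $\wt B$.
\end{lem}

\begin{proof}
If (i) holds, then by \eqref{eqn:11} the pullback of $\alpha$ to $\wt F_x$ is a holomorphic $2$-form whose class has type $(1,1)$. This gives (ii).

Assume (ii), and choose a smooth proper hypercovering $F_\bullet\to F_x$ with $F_0=\wt F_x$. Then $H^2(F_x,\CC)=\HH^2(F_\bullet,\Omega^\bullet_{F_\bullet})$ by cohomological descent \cite{Del74}. In this group the class of $\alpha$ is represented by the pullback of $\alpha$ to $F_0$, so (iii) follows. Next, (iii) says that the class of $\alpha$ on $\wt B$ is zero, which implies (i).

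Finally, if $R^1\mu_*\OO_{\wt X}=0$, then $H^1(\wt B,\OO_{\wt B})=0$ because $B$ is Stein. The Hodge-to-de Rham spectral sequence of $\wt B$ then shows that the space $E_2^{2,0}$ of closed holomorphic $2$-forms modulo exact ones injects into $H^2(\wt B,\CC)$.
\end{proof}

Assume from now on in this section that $X$ is projective. There is a unique decomposition of Hodge structures
$$H^2(\wt X,\Q)=\NS(\wt X)_\Q\oplus T,$$
and $T^{2,0}=H^0(\wt X,\Omega^2_{\wt X})$. By semisimplicity and the Lefschetz $(1,1)$-theorem, no subquotient of $T$ or of its dual contains a nonzero Hodge class. In particular, for Hodge substructures $N,N'\subset T$ we have
\begin{equation}\label{eqn:20}
N^{2,0}\subset (N')^{2,0}\ \Longrightarrow\ N\subset N'.
\end{equation}
We consider the Hodge substructures
$$N_x:=\ker\big(T\to H^2(F_x,\Q)\big)=\ker\big(T\to H^2(\wt F_x,\Q)\big).$$
The two kernels agree by \eqref{eqn:20}: by Lemma \ref{lem:fiber}, the $(2,0)$-part of either one consists of the global $2$-forms that vanish on $F_x$.

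\begin{prop}\label{prop:local}
If $X$ is projective with $R^1\mu_*\OO_{\wt X}=0$, then $\tau(X;x)=\dim_\Q T/N_x$. In particular, $\tau(X;x)\ne0$ if and only if some global $2$-form on $\wt X$ does not vanish on $F_x$.
\end{prop}

\begin{proof}
We first show that global forms account for all the periods. Let $\alpha\in\mathcal Z^2_x$. By Proposition \ref{prop:extension} it is regular on $\mu^{-1}(U)$, for a Zariski neighborhood $U$ of $x$. By Deligne's theorem \cite[Corollaire 3.2.18]{Del71}, the groups $H^2(\mu^{-1}(U),\Q)$ and $H^2(\wt X,\Q)$ have the same image in $H^2(\wt F_x,\Q)$. The class of $\alpha$ on $\wt F_x$ has type $(2,0)$, so it is the class of some $\omega\in T^{2,0}$. Then $\alpha-\omega$ vanishes on $F_x$, and by Lemma \ref{lem:fiber} the forms $\alpha$ and $\omega$ have the same periods on $L_x$.

A cycle $c\in H_2(\wt L_x,\Q)$ defines a rational linear form on $T$. If this form kills $T^{2,0}$, then it is a Hodge class of the dual of $T$, hence zero. So the kernel of the period map is the annihilator of the image of $T\to H^2(\wt L_x,\Q)$, and $\tau(X;x)$ is the dimension of that image.

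It remains to see that the kernel of $T\to H^2(\wt L_x,\Q)$ is $N_x$. It contains $N_x$, since the map factors through $H^2(\wt B,\Q)$. Conversely, by \eqref{eqn:11} an element of the kernel gives a Hodge class in $T/N_x\subset H^2(\wt F_x,\Q)$, and this class must be zero.
\end{proof}

\subsection{The \texorpdfstring{$\Q$}{Q}-factoriality defect}
The global error has a parallel description. It is implicit in the proofs of \cite[Theorem A]{PP25} and \cite[Theorem 1]{JS26}.

\begin{prop}\label{prop:global}
If $X$ is projective with $R^1\mu_*\OO_{\wt X}=0$, then
$$\tau(X)=\dim_\Q\Big(T\Big/\bigcap_{x\in X}N_x\Big).$$
\end{prop}

\begin{proof}
Push forward the exponential sequence of $\wt X$. Since $\OO_X\to\OO_X^*$ is surjective in the analytic topology, $R^1\mu_*\Z$ injects into $R^1\mu_*\OO_{\wt X}=0$. The Leray spectral sequence then gives $h^1(X)=h^1(\wt X)$, and identifies $H^2(X,\Q)$ with the Hodge substructure $H\subset H^2(\wt X,\Q)$ of classes that vanish on all fibers. Thus
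$$H=\big(H\cap\NS(\wt X)_\Q\big)\oplus(H\cap T),\qquad H\cap T=\bigcap_{x\in X}N_x.$$
The map $H^2(X,\OO_X)\to H^2(\wt X,\OO_{\wt X})$ is injective as well, so the kernel of $H^2(X,\Q)\to H^2(X,\OO_X)$ is $H\cap\NS(\wt X)_\Q$. Its dimension is $h^2(X)-\dim(H\cap T)$.

By Theorem \ref{thm:known}(iii) and (v), we have $h^1(X)=h^{2n-1}(X)$, and the Hodge classes in $\IH^2(X,\Q)$ form a space of dimension $h^{2n-2}(X)-\dim T$. We conclude by Theorem \ref{thm:known}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Set $N:=\bigcap_{x\in\Sigma}N_x$, with $N=T$ if $\Sigma$ is empty. We claim that
\begin{equation}\label{eqn:Sigma}
N=\bigcap_{x\in X}N_x.
\end{equation}
Let $\omega\in N^{2,0}$. Through the map $R^2\mu_*\CC\to R^2\mu_*\OO_{\wt X}$, the conjugate class $\overline\omega\in H^2(\wt X,\CC)$ defines a global section $s$ of $R^2\mu_*\OO_{\wt X}$, which is algebraic by GAGA. For $x\in\Sigma$, the class $\overline\omega$ is zero in $H^2(F_x,\CC)=(R^2\mu_*\CC)_x$, so the germ of $s$ at $x$ is zero. But each irreducible component of the support of $s$ is an associated subvariety, and hence contains a point of $\Sigma$. Therefore $s=0$.

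It follows that, for every $x\in X$, the image of $\overline\omega$ in $H^2(\wt F_x,\OO_{\wt F_x})$ is zero. This means that $\omega$ vanishes on $F_x$. Thus $N^{2,0}\subset N_x^{2,0}$, and \eqref{eqn:20} gives \eqref{eqn:Sigma}.

Now $T/N$ surjects onto each $T/N_x$, and embeds in $\bigoplus_{x\in\Sigma}T/N_x$. Propositions \ref{prop:local} and \ref{prop:global} give the two inequalities. These show that (i) and (ii) are both equivalent to the vanishing of $\tau(X;x)$ for all $x\in X$. By Proposition \ref{prop:extension} and Lemma \ref{lem:fiber} this vanishing implies (iii), and the converse is Stokes' theorem.
\end{proof}

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (iii), and let $X$ be a model. Then $R^1\mu_*\OO_{\wt X}=0$, and $\tau(X;y)\le\tau^\et(V;x)=0$ at each singular point $y$. So (i) follows from Theorem \ref{thm:A}. Clearly (i) implies (ii).

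Assume that (iii) fails. Given an \'etale neighborhood $(V',x')$, we may shrink it so that it is affine and smooth away from $x'$. Take a normal projective closure, and resolve the singularities at the boundary. The result is a model $X\supset V'$ with one singular point. If $R^1\mu_*\OO_{\wt V}=0$, we choose $V'$ with $\tau(V';x')>0$, and then \eqref{eqn:main} fails for $X$ by Theorem \ref{thm:A}.

Suppose now that $(R^1\mu_*\OO_{\wt V})_x\neq0$. For any such $X$, Poincar\'e duality on $X_\reg$ gives $h^{2n-2}(X)=h^2(X_\reg)$. The exact sequence $H^2(X,\Q)\to H^2(X_\reg,\Q)\to H^2(L_x,\Q)$ then yields
$$h^{2n-2}(X)-h^2(X)\le h^2(L_x).$$
So it suffices to choose $V'$ such that $\sigma(X)>h^2(L_x)$.

By Theorem \ref{thm:known}(ii), the class group of $\OO^{\rm an}_{V,x}$ has infinite rank. It injects into the class group of the completion, by faithful flatness. By Elkik's theorem \cite[Th\'eor\`eme 3]{Elk73}, a finite module over the completion that is locally free on the punctured spectrum is induced from the henselization. Hence any finite set of independent classes comes from the class group of $\OO_{V',x'}$, for a suitable $V'$. As this group is a quotient of $\mathrm{Div}(X)/\mathrm{CDiv}(X)$, we can make $\sigma(X)$ exceed any given bound.
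\end{proof}

\section{Log canonical singularities and K3 cones}

\subsection{From 2-forms to Euler vector fields}
On a threefold, dividing a $2$-form by a $3$-form gives a vector field. The idea of detecting a grading in this way comes from Wahl's work on Gorenstein surface singularities \cite{Wah85}. We write $\iota_\theta$ for contraction with a vector field $\theta$.

\begin{lem}\label{lem:Euler}
Let $S$ be an irreducible divisor in a complex manifold of dimension $3$. Let $\omega$ be a holomorphic $2$-form, and $\Omega$ a meromorphic $3$-form with a simple pole along $S$, such that $\omega|_S=\Res_S\Omega\neq0$. Define a meromorphic vector field $\theta$ by $\iota_\theta\Omega=\omega$. Then for every holomorphic function $h$ and every $k\ge0$,
$$\ord_S(h)\ge k\ \Longrightarrow\ \ord_S\big(\theta(h)-kh\big)\ge k+1.$$
\end{lem}

\begin{proof}
Near a general point of $S$, take coordinates $t,u,v$ with $S=\{t=0\}$. Write
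$$\Omega=a\,\frac{dt}{t}\wedge du\wedge dv,\qquad \omega=b\,du\wedge dv+dt\wedge\eta.$$
Here $a$ is a unit, and $a=b$ on $S$. Hence $\theta=(b/a)\,t\partial_t+t(p\,\partial_u+q\,\partial_v)$ with $p,q$ holomorphic, and the assertion follows.
\end{proof}

For isolated Gorenstein singularities, the model $W$ and the filtration $\fa_\bullet$ in the next proof are familiar from the theory of simple K3 singularities \cite{IW92}, \cite{Tom91}. The role of the $2$-form is to split this filtration.

\begin{prop}\label{prop:threefold}
Let $(V,\Delta)$ be a log canonical pair of dimension $3$, with a log resolution $\mu\colon\wt V\to V$ such that $R^1\mu_*\OO_{\wt V}=0$. Let $\omega$ be an algebraic $2$-form on $\wt V$ that is nonzero on a component $S_0$ of a fiber $F_x$. Then, after shrinking $V$ around $x$:

\noindent
(i) $S_0$ is the only divisor over $(V,\Delta)$ with discrepancy $-1$.

\noindent
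(ii) $(V,x)$ is analytically isomorphic to the vertex of a K3 cone $C(S,D)$, with $S$ birational to $S_0$.

\noindent
(iii) $\OO_V(K_V)$ has a generator $\Omega_V$ with a simple pole along $S_0$, such that the derivation $\theta_V$ given by $\iota_{\theta_V}\Omega_V=\omega$ has the property that $\theta_V(\OO_{V,x})$ generates the maximal ideal $\fm_x$.
\end{prop}

\begin{proof}
\emph{Step 1: adjunction.} Suppose that $g\colon W\to V$ is projective and birational, and that $(W,S+\Gamma)$ is a dlt pair with
$$K_W+S+\Gamma=g^*(K_V+\Delta),$$
where $S$ is the birational transform of $S_0$ and is $\Q$-Cartier. Then $S$ is a normal projective surface, and $K_S+\Diff_S(\Gamma)\sim_\Q0$ because $g(S)=x$. The form $\omega|_{S_0}$ is a nonzero section of $\OO_S(K_S)$. Its divisor and the different are both effective, so both are zero.

Thus $\OO_S(K_S)$ is generated by a form that is regular on a resolution, and $S$ has Du Val singularities. The vanishing of the different means that, outside a finite subset of $S$, the variety $W$ is smooth along $S$ and $\Gamma$ does not meet $S$; see \cite[Section 4.1]{Kol13}. Since $S$ is $\Q$-Cartier, a surface in $W$ cannot meet it in a nonempty finite set. Hence $\Gamma$ is disjoint from $S$.

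\smallskip
\emph{Step 2: a model with fiber $S$.} Run the minimal model program over $V$ for $\wt V$, with boundary the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. It ends with a $\Q$-factorial dlt pair $(W_1,\Delta_1)$ that is crepant over $(V,\Delta)$. The divisors contracted along the way are uniruled, while $S_0$ carries a nonzero $2$-form. So $S_0$ survives as a component $S_1$ of $\lfloor\Delta_1\rfloor$, and by Step 1 it is disjoint from $\Delta_1-S_1$. By the connectedness theorem \cite[Theorem 5.48]{KM98}, $\lfloor\Delta_1\rfloor$ is connected near the fiber over $x$. After shrinking $V$ we thus have $\lfloor\Delta_1\rfloor=S_1$. So $(W_1,\Delta_1)$ is plt, which proves (i).

Let $g\colon W\to V$ be the canonical model over $V$ of the klt pair $(W_1,\Delta_1-S_1)$, and let $S$ be the pushforward of $S_1$. As $K_{W_1}+\Delta_1-S_1\sim_{\Q,V}-S_1$, the divisor $-S$ is $\Q$-Cartier and $g$-ample. If $S$ were zero, the canonical model would be $(V,\Delta)$ itself, which is not klt. So $S$ is a prime divisor. It contains every curve contracted by $g$, hence $g^{-1}(x)=S$ as sets.

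By (i), the crepant pair $(W,S+\Gamma)$ is plt, so Step 1 applies to it. After shrinking $V$ again, we may assume that $\Gamma=0$ and that $V$ is affine. In particular $W$ is klt, and $K_W\sim_{\Q,V}-S$.

\smallskip
\emph{Step 3: the associated graded ring.} Kawamata-Viehweg vanishing gives
\begin{equation}\label{eqn:KV}
R^ig_*\OO_W(K_W)=0\quad\text{and}\quad R^ig_*\OO_W(-kS)=0\qquad\text{for } i,k\ge1.
\end{equation}
We also have $R^1g_*\OO_W=0$, since this sheaf injects into the corresponding one for a resolution. Hence $H^1(S,\OO_S)=0$, and the minimal resolution of $S$ is a K3 surface.

Let $D$ be a Weil divisor on $S$ that corresponds to the conormal bundle on $S\cap W_\reg$. It is ample. The sheaves $\OO_W(-kS)$ are Cohen-Macaulay by \cite[Corollary 5.25]{KM98}. So $\OO_W(-kS)/\OO_W(-(k+1)S)$ is a reflexive $\OO_S$-module, and equals $\OO_S(kD)$. Setting $\fa_k:=(g_*\OO_W(-kS))_x$, we obtain from \eqref{eqn:KV} an isomorphism of graded rings
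\begin{equation}\label{eqn:graded}
\bigoplus_{k\ge0}\fa_k/\fa_{k+1}\simeq\bigoplus_{k\ge0}H^0\big(S,\OO_S(kD)\big).
\end{equation}
Since $-S$ is $g$-ample, the algebra $\bigoplus\fa_k$ is finitely generated. As $\fa_1=\fm_x$, the ideals $\fa_k$ therefore define the $\fm_x$-adic topology.

\smallskip
\emph{Step 4: the splitting.} By \eqref{eqn:KV} and the residue sequence
$$0\to\OO_W(K_W)\to\OO_W(K_W+S)\to\OO_S(K_S)\to0,$$
there is a section $\Omega_V$ of $\OO_W(K_W+S)$ with residue $\omega|_S$. Its zero divisor meets $S$ only at the finitely many singular points of $W$ on $S$, hence not at all. So $\Omega_V$ generates $\OO_V(K_V)$ near $x$. The equation $\iota_{\theta_V}\Omega_V=\omega$ defines a vector field on the smooth locus near $x$, and by normality a derivation of $\OO_{V,x}$.

By Lemma \ref{lem:Euler}, $\theta_V$ preserves the ideals $\fa_k$, and acts on $\fa_k/\fa_{k+1}$ as multiplication by $k$. It is therefore diagonalizable on each finite-dimensional algebra $\OO_{V,x}/\fa_r$, and for $k<r$ its $k$-eigenspace maps isomorphically onto $\fa_k/\fa_{k+1}$. Since $\theta_V$ is a derivation, this gives isomorphisms of algebras
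$$\OO_{V,x}/\fa_r\simeq\bigoplus_{k<r}\fa_k/\fa_{k+1},$$
compatible as $r$ varies. Passing to the limit and using \eqref{eqn:graded}, we see that $(V,x)$ and the vertex of $C(S,D)$ have isomorphic complete local rings. Now (ii) follows from \cite[Corollary 2.6]{Art69}.

Finally, $\theta_V$ takes values in $\fm_x$ and is bijective on $\fm_x/\fa_r$, while $\fa_r\subset\fm_x^2$ for large $r$. Nakayama's lemma gives (iii).
\end{proof}

\subsection{Triviality along a subvariety of codimension three}
In higher dimension, the same $2$-form also produces vector fields that move the transversal slice.

\begin{prop}\label{prop:product}
Let $(X,\Delta)$ be a log canonical pair, with a log resolution $\mu\colon\wt X\to X$ such that $R^1\mu_*\OO_{\wt X}=0$. Let $x$ be a general point of an irreducible subvariety of codimension $3$. Suppose that some algebraic $2$-form $\omega$ on $\wt X$ is nonzero on a component $S_0$ of $F_x$. Then $x$ is a K3 cone point with $S_x$ birational to $S_0$, and all algebraic $2$-forms on $\wt X$ vanish on the other components of $F_x$.
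\end{prop}

\begin{proof}
\emph{Step 1: the slice.} Set $m=n-3$. Near the generic point of the subvariety, choose a morphism $z=(z_1,\dots,z_m)\colon X\to\CC^m$ whose restriction to the subvariety is dominant. By generic flatness and generic smoothness, the following holds over a dense open subset of $\CC^m$: the sheaves $R^i\mu_*\OO_{\wt X}$ are flat, the fibers of $z$ are normal, and $\wt X$ and all the strata of its normal crossing divisor are smooth over the base. We take $x$ over this open set, which does not depend on $\omega$, and normalize $z$ so that $z(x)=0$. From now on we shrink $X$ around $x$ as needed.

Let $V=z^{-1}(0)$. Then $\wt V=\mu^{-1}(V)$ is a log resolution of the log canonical pair $(V,\Delta|_V)$, it contains $F_x$, and $R^1\mu_*\OO_{\wt V}=0$. So Proposition \ref{prop:threefold} applies to $\omega|_{\wt V}$. Part (i) of that proposition gives the last assertion. By part (ii), it remains to prove that $(X,x)\simeq(V,x)\times(\CC^m,0)$.

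\smallskip
\emph{Step 2: the Euler field.} By Theorem \ref{thm:known}(iv) and Proposition \ref{prop:threefold}(iii), $V$ is Gorenstein at $x$. Since $z$ is flat, so is $X$. Put $dz=dz_1\wedge\dots\wedge dz_m$, and choose a generator $\Omega$ of $\OO_X(K_X)$ that equals $\Omega_V\wedge dz$ along $V$. Define a derivation $\theta$ of $\OO_X$ by
$$\iota_\theta\Omega=\omega\wedge dz.$$
We will use repeatedly the identity $\beta\wedge\iota_\xi\Omega=\beta(\xi)\,\Omega$, for a $1$-form $\beta$ and a vector field $\xi$. It shows that $\theta(z_i)=0$. So $\theta$ is tangent to $V$, where it restricts to $\theta_V$. If $J$ is the ideal generated by the image of $\theta$, we deduce that $J+(z_1,\dots,z_m)=\fm_x$ in $\OO_{X,x}$.

There is a unique exceptional divisor $P\subset\wt X$ containing $S_0$. It is smooth over the base, so $Z:=\mu(P)$ has dimension at least $m$. Since $\Omega_V$ has a simple pole along $S_0$, the form $\Omega$ has a simple pole along $P$. Therefore $\theta$, seen as a rational vector field on $\wt X$, vanishes along $P$, and $J$ is contained in the ideal of $Z$. The local ring $\OO_{X,x}/J$ thus has dimension at least $m$ and embedding dimension at most $m$, so it is regular of dimension $m$. It follows that $J$ is the ideal of $Z$, and that $Z$ has codimension $3$.

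\smallskip
\emph{Step 3: local lifts of $\partial/\partial z_i$.} The set $X\sm Z$ is covered by the open sets $U_h=\{\theta(h)\neq0\}$, for $h\in\OO(X)$. On $U_h$ the form $\alpha_h=dh/\theta(h)$ satisfies $\alpha_h(\theta)=1$, so that
\begin{equation}\label{eqn:volume}
\alpha_h\wedge\omega\wedge dz=\Omega.
\end{equation}
In particular the $dz_i$ are independent at every point of $X_\reg\sm Z$. From $\iota_\theta(\omega\wedge dz)=0$ we get $\iota_\theta\omega\wedge dz=0$. Hence
$$\iota_\theta\omega=\sum_i a_i\,dz_i,$$
where the $a_i$ are regular on $X_\reg\sm Z$, and so on $X$. At a general point of $P$ the left side is zero and the $dz_i$ are independent. Thus the $a_i$ vanish on $Z$, that is, $a_i\in J$. We can therefore write $a_i=\beta_i(\theta)$ with K\"ahler $1$-forms $\beta_i$ on $X$. The form $\eta:=\omega-\sum_i\beta_i\wedge dz_i$ satisfies
$$\iota_\theta\eta=0\quad\text{and}\quad\eta\wedge dz=\omega\wedge dz.$$
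Define derivations $\xi_{i,h}$ on $U_h$ by
$$\iota_{\xi_{i,h}}\Omega=(-1)^i\,\eta\wedge\alpha_h\wedge dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_m.$$
Wedging with $dz_j$ and using \eqref{eqn:volume} gives $\xi_{i,h}(z_j)=\delta_{ij}$.

\smallskip
\emph{Step 4: gluing.} Contraction with $\theta$ kills $\eta$, the $dz_j$, and $\alpha_h-\alpha_{h'}$. So on $U_h\cap U_{h'}$ the difference $\xi=\xi_{i,h}-\xi_{i,h'}$ satisfies $\iota_\theta\iota_\xi\Omega=0$. This means that $\xi=c_{hh'}\theta$, where $c_{hh'}=\alpha_h(\xi)$ is a regular function. For fixed $i$, the $c_{hh'}$ form a cocycle. We may assume $X$ affine and Cohen-Macaulay, and then
$$H^1(X\sm Z,\OO_X)=H^2_Z(X,\OO_X)=0.$$
Hence, after adding multiples of $\theta$, the $\xi_{i,h}$ glue to a derivation $\xi_i$ on $X\sm Z$. It extends to $X$ by normality, and still satisfies $\xi_i(z_j)=\delta_{ij}$. The map
$$(y,t)\mapsto\exp(t_1\xi_1)\circ\dots\circ\exp(t_m\xi_m)(y)$$
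is then an isomorphism of analytic germs $V\times\CC^m\to X$. Its inverse is obtained by setting $t=z$ and running the flows backwards.
\end{proof}

\subsection{The formula for log canonical varieties}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Let $\mu$ be a log resolution of $(X,\Delta)$. By Theorem \ref{thm:known}(iv) we have $R^1\mu_*\OO_{\wt X}=0$. At a scheme-theoretic point $y$ of codimension at least $4$, there is therefore an exact sequence
$$\HH^2_y(R\mu_*\OO_{\wt X})\to H^0_y(R^2\mu_*\OO_{\wt X})\to H^3_y(\OO_X).$$
The first term is zero by \eqref{eqn:depth}, and the last because $X$ is $S_4$. As $X$ is rational in codimension $2$, all the associated subvarieties of $R^2\mu_*\OO_{\wt X}$ have codimension exactly $3$. Let $\Sigma$ consist of one general point on each of them.

Let $x\in\Sigma$ be such that $N_x\ne T$. By Proposition \ref{prop:product}, $x$ is a K3 cone point, and a global $2$-form vanishes on $F_x$ as soon as it vanishes on the component $S_0$ birational to $S_x$. By \eqref{eqn:20}, $T/N_x$ embeds in the transcendental part of $H^2(S_0,\Q)$. The latter is a birational invariant, so it has dimension $22-\rho(S_x)$. It is irreducible because $h^{2,0}(S_0)=1$. So the embedding is an isomorphism.

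By Proposition \ref{prop:global} and \eqref{eqn:Sigma}, $\tau(X)$ is the dimension of a Hodge substructure of $\bigoplus_{x\in\Sigma}T/N_x$. A substructure of a direct sum of irreducible Hodge structures is isomorphic to a partial sum. This gives the set $I$.

\smallskip
(ii) Write $C=C(S,D)=\Spec A$, and let $\overline C=\Proj A[s]$, with $\deg s=1$. The morphism
$$W:=\Spec_S\bigoplus_{k\ge0}\OO_S(kD)\to C$$
contracts the zero section $S$ to the vertex, and is an isomorphism elsewhere. Analytically locally, $S=\CC^2/G$ with $G\subset\mathrm{SL}_2(\CC)$ finite. Both $W$ and $\overline C\sm\{0\}$ are then locally of the form $(\CC^2\times\CC)/G$, where $G$ acts on the last coordinate $t$ by a character. So $\overline C$ has quotient singularities away from the vertex.

Let $\omega$ be a generator of $\OO_S(K_S)$. Then $\frac{dt}{t}\wedge\omega$ generates $\OO_W(K_W+S)$. Since $(W,S)$ is log canonical, so is $C$. It is also Cohen-Macaulay, since $H^1(S,\OO_S(kD))=0$ for all $k\in\Z$; for $k\ne0$ this follows from Kawamata-Viehweg vanishing and Serre duality.

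Thus $X=\overline C\times\PP^{n-3}$ satisfies the hypotheses of the theorem, and has rational singularities away from $\{0\}\times\PP^{n-3}$. The pullback of $\omega$ under the rational projection to $S$ is regular on a resolution of $X$. Over each point of $\{0\}\times\PP^{n-3}$, it is nonzero on the component of the fiber that is birational to the zero section. In the proof of (i), $\Sigma$ is now a single point $x$ with $N_x\neq T$, so $\tau(X)=22-\rho(S)\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Theorem \ref{thm:known}(iv), an isolated normal threefold singularity has $R^1\mu_*\OO_{\wt V}=0$ exactly when it is Cohen-Macaulay. Assume that this is the case. If the singularity is not a K3 cone, then Theorem \ref{thm:C}(i) applies to all of its models. If it is a K3 cone $C$, then $\tau^\et(V;x)\ge\tau(\overline C;0)>0$ by the preceding proof.
\end{proof}

\begin{rmk}\label{rmk:sharp}
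Both assumptions on $X$ in Theorem \ref{thm:C} are needed. The product of $\PP^{n-2}$ with the projective cone over a smooth plane cubic is Gorenstein and log canonical, but has $\sigma=\infty$. The normal projective cone over a polarized hyperk\"ahler fourfold is log canonical and $S_3$, with one singular point. The pullback of the symplectic form does not vanish on the exceptional divisor, so \eqref{eqn:main} fails by Theorem \ref{thm:A} and Proposition \ref{prop:local}. Neither variety has a K3 cone point.
\end{rmk}

\section{Other applications}

\subsection{Ordinary multiple points}
We keep the notation of Theorem \ref{thm:E}. The blow-up $\wt V\to V$ of the origin is a resolution, with exceptional divisor $E=\{f_d=0\}\subset\PP^3$. Let $\Omega$ be the Poincar\'e residue of $dx_1\wedge\dots\wedge dx_4/f$. It generates $\OO_V(K_V)$, and has a pole of order $d-3$ along $E$. The map $g\mapsto\Res_E(g\Omega)$ is the usual isomorphism
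$$R_{d-4}=\CC[x_1,\dots,x_4]_{d-4}\simeq H^{2,0}(E).$$

\begin{lem}\label{lem:ordinary}
If the $2$-form on $E$ that corresponds to $g\in R_{d-4}$ is the restriction of a holomorphic $2$-form $\omega$ on a neighborhood of $E$ in $\wt V$, then $gf_{d+1}=0$ in $R$.
\end{lem}

\begin{proof}
We may assume $g\neq0$. Define a derivation $\theta$ of $\OO^{\rm an}_{V,0}$ by $\iota_\theta\Omega=\omega$. Lemma \ref{lem:Euler} applies to $\omega$, $g\Omega$ and $\theta/g$, and shows that
$$\ord_E\big(\theta(x_i)-gx_i\big)\ge d-2.$$
The tangent cone of $V$ is integral, so $\ord_E$ is the order with respect to the maximal ideal. Hence $\theta$ lifts to a vector field
$$\Theta=g\sum_ix_i\partial_i+\sum_ib_i\partial_i$$
on $(\CC^4,0)$, where the $b_i$ have order at least $d-2$. We have $\Theta(f)=uf$ for some $u$. Comparing terms of degree at most $2d-4$ shows that $u$ has order $d-4$, with leading term $d\cdot g$. In degree $2d-3$ we then find
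$$(d+1)\,gf_{d+1}+\sum_i(b_i)_{d-2}\,\partial_if_d=d\cdot gf_{d+1}+u_{d-3}f_d.$$
By Euler's formula $f_d$ lies in the Jacobian ideal, and therefore so does $gf_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $X$ be a model, and resolve it by blowing up its singular points. We have $R^1\mu_*\OO_{\wt X}=0$ by Theorem \ref{thm:known}(iv). Suppose that \eqref{eqn:main} fails. By Theorem \ref{thm:A} and Proposition \ref{prop:local}, at some singular point the image $M$ of $T$ in $H^2(E,\Q)$ has $M^{2,0}\neq0$. By Lemma \ref{lem:ordinary}, $f_{d+1}$ annihilates $M^{2,0}\subset R_{d-4}$. This is impossible in case (i).

For (ii), note that $H^2(E,\Q)$ has at most countably many Hodge substructures $M$ with $M^{2,0}\ne0$. For each of them, choose a nonzero $g_M\in M^{2,0}$. The ring $R$ is Gorenstein and generated in degree $1$, with socle in degree $4d-8\ge2d-3$. Hence $g_MR_{d+1}\neq0$. It suffices to take $f_{d+1}$ outside the proper subspaces $\{h\mid g_Mh=0\text{ in }R\}$.

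It remains to see that the condition in (i), which is Zariski open, can be met. As in \cite{Sta80}, for $f_d=\sum x_i^d$ we identify $R$ with the cohomology ring of $(\PP^{d-2})^4$, and set $\ell=\sum x_i$. By the Hard Lefschetz theorem, $\ell^{2d}\colon R_{d-4}\to R_{3d-4}$ is bijective. So $f_{d+1}=\ell^{d+1}$ has the required property.
\end{proof}

\subsection{Families and factoriality}

\begin{proof}[Proof of Corollary \ref{cor:F}]
All the varieties in question satisfy \eqref{eqn:main}. For the log canonical ones this is Theorem \ref{thm:C}. For the threefolds, whose singular points may be of different types, all local period ranks vanish by Theorem \ref{thm:E}, and we apply Theorem \ref{thm:A}.

Part (i) now follows, as in \cite{PP25}, from the constructibility of the Betti numbers of the fibers of a projective morphism. For (ii), formula \eqref{eqn:main} says that $X$ is $\Q$-factorial exactly when $h^{2n-2}(X)=h^2(X)$. A $\Q$-factorial local complete intersection whose singular locus has codimension at least $3$ is factorial, by \cite[Theorem 4.1]{JS26}.
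\end{proof}

\end{document}
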